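\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bB}{\mathbf{B}}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title{Extensible Banach spaces beyond $c_0$ and $\ell_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The study of homogeneity under isomorphisms in Banach spaces goes back to Lindenstrauss and Rosenthal. The matching notion of homomorphism homogeneity is known as extensibility: a Banach space $X$ is \emph{extensible} if every operator from a subspace of $X$ into $X$ extends to an operator on $X$. So far $c_0$ and $\ell_2$ were the only known separable examples of infinite dimension. We construct a separable reflexive extensible space that is not isomorphic to a Hilbert space. In particular, a uniformly finitely extensible space need not be an $\mathcal L_\infty$-space or isomorphic to a Hilbert space. Our space is not automorphic, and it contains continuum many pairwise non-isomorphic extensible subspaces.
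\end{abstract}
\maketitle

\section{Introduction}

In 1969 Lindenstrauss and Rosenthal \cite{LinRos69} proved that every isomorphism between two subspaces of infinite codimension in $c_0$ extends to an automorphism. Separable spaces with this property are now called \emph{automorphic}, and the same paper conjectures that $c_0$ and $\ell_2$ are the only ones of infinite dimension. Passing from isomorphisms to arbitrary operators, as Cameron and Ne\v{s}et\v{r}il \cite{CamNes06} passed to homomorphisms for relational structures, leads to a second notion. A Banach space $X$ is \emph{extensible} if every operator $S\colon Y\to X$ defined on a subspace $Y$ of $X$ extends to an operator $T\colon X\to X$. It is \emph{uniformly finitely extensible} if there is a constant $\lambda$ such that, for finite-dimensional $Y$, this can be done with $\|T\|\le\lambda\|S\|$.

Hilbert spaces and injective spaces are clearly extensible. So is $c_0$, by Sobczyk's theorem, and so is $c_0(\Gamma)$, by a result of Johnson and Zippin \cite{JohZip89}. The systematic study of the class was begun by Moreno and Plichko \cite{MorPli09}. They showed that automorphic spaces are extensible, and that an extensible space cannot contain uniformly complemented copies of the spaces $\ell_p^n$ for a finite $p\ne2$. Castillo and Plichko \cite{CasPli10} then obtained a dichotomy: a uniformly finitely extensible space is either an $\mathcal L_\infty$-space or a near-Hilbert space of weak type $2$. Castillo, Ferenczi and Moreno \cite{CasFerMor14} proved that a space all of whose subspaces are uniformly finitely extensible is isomorphic to a Hilbert space, provided that it is locally minimal or isomorphic to its square. This line of work left three questions open:
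\begin{itemize}
\item Are $c_0$ and $\ell_2$ the only separable extensible spaces of infinite dimension?
\item Does the second half of the dichotomy consist of Hilbert spaces only?
\item Is every separable extensible space automorphic?
\end{itemize}
The classical extension theorem of Maurey \cite{Mau74} cannot supply a new example. It needs type $2$ in the domain and cotype $2$ in the range, and by Kwapie\'n's theorem \cite{Kwa72} a space with both is isomorphic to a Hilbert space.

We answer all three questions in the negative (Theorem~\ref{main} and Proposition~\ref{notauto}). The plan of the proof resembles that of the classification of homomorphism homogeneous oriented graphs by Pavlica, Pech and Pech \cite{PavPecPec24}. They retract a weakly connected graph with cycles onto a homogeneous tournament, recognize the graph as a blow-up of that tournament, and decide homomorphism homogeneity by asking whether the fibres can accommodate a witness to its failure. Their non-homogeneous examples are the blow-ups in which no witness fits. In our setting a tree takes the place of the tournament, and the fibres are Hilbert spaces. Up to a small error, every extension problem in our space lives in a retract that is a blow-up of trees, and a witness in the fibres would contradict the bound on the given operator. No theorem of \cite{PavPecPec24} is used. The main sources of ideas are Johnson's sums of spaces $\ell_p^k$ with $p$ tending rapidly to $2$ \cite{Joh80}, and the interpolation theory of Hilbert couples \cite{Sed73,Ame03}.

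We use the following conventions. Scalars are real, operators are linear and bounded, and subspaces are closed. A normed space is \emph{$\lambda$-Euclidean} if it has an inner product norm $|\cdot|$ with $\|\cdot\|\le|\cdot|\le\lambda\|\cdot\|$. A subspace is \emph{$\lambda$-complemented} if it is the range of a projection of norm at most $\lambda$. Random vectors take finitely many values, and $\bE$ denotes the expectation. In a rooted tree, $v$ is \emph{below} $w$, and $w$ is \emph{above} $v$, if $v$ equals $w$ or is a descendant of $w$.

The space is defined in Section~\ref{sec2}. Section~\ref{sec3} solves the extension problem for blow-ups, and Section~\ref{sec4} reduces the general problem to this case. In Section~\ref{sec5} we compare extensible with automorphic spaces, and Section~\ref{sec6} records what remains open.

\section{Trees of almost Euclidean spaces}\label{sec2}

The construction depends on a sequence of integers $3\le k_1<k_2<\cdots$, to be specified shortly. For every $J\ge1$ we grow a finite rooted tree $\cT_J$. Its root $r_J$ has \emph{level} $J$, the children of a node of level $j\ge1$ have level $j-1$, and the nodes of level $0$ are the leaves. All other nodes are called \emph{inner}. The trees are grown one after the other, depth first, and the $v$-th inner node visited receives $k_v$ children. We identify this node with the number $v$. The numbering has the following properties:
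\begin{itemize}
\item Every inner node precedes its inner descendants.
\item If $w<v$ and $w$ is not above $v$, then all inner nodes below $w$ precede $v$.
\item The inner nodes of $\cT_J$ precede those of $\cT_{J+1}$. In particular, $v\ge J$ for every inner node $v$ of $\cT_J$.
\end{itemize}

\begin{definition}
Let $p_v>2$ be given by $k_v^{1-2/p_v}=2$. Put $X_i=\bR$ for every leaf $i$, and
\[
X_v=\Bigl(\bigoplus_{c\text{ child of }v}X_c\Bigr)_{\ell_{p_v}},\qquad
E_J=X_{r_J},\qquad X=\Bigl(\bigoplus_{J\ge1}E_J\Bigr)_{\ell_2}.
\]
The coordinate projection of $X$ onto $X_v$ is denoted by $P_v$.
\end{definition}

The space $X$ is separable and reflexive, and the unit vectors $e_i$ of the leaves form a $1$-unconditional basis. The exponents $p_v$ decrease to $2$. They are chosen so that $\|y\|_{p_v}\le\|y\|_2\le\sqrt2\,\|y\|_{p_v}$ on $\bR^{k_v}$.

An \emph{iterated sum} is a space obtained from copies of $\bR$ by repeatedly forming $\ell_r$-sums. If all exponents $r$ lie in $[q,p]$, then Minkowski's inequality and induction give
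\begin{equation}\label{eq:mink}
\begin{aligned}
\Bigl(\sum_s\|y^s\|^p\Bigr)^{1/p}&\le\Bigl\|\Bigl(\sum_s|y^s|^p\Bigr)^{1/p}\Bigr\|,\\
\Bigl\|\Bigl(\sum_s|y^s|^q\Bigr)^{1/q}\Bigr\|&\le\Bigl(\sum_s\|y^s\|^q\Bigr)^{1/q},
\end{aligned}
\end{equation}
where absolute values and powers are taken coordinatewise. The following consequence is standard.

\begin{lemma}\label{local}
For all $n$ and $\varepsilon>0$ there is $p>2$ such that, in every iterated sum with exponents in $[2,p]$, every subspace of dimension at most $n$ is $(1+\varepsilon)$-Euclidean and $(1+\varepsilon)$-complemented.
\end{lemma}

\begin{proof}
By H\"older's inequality and \eqref{eq:mink}, such a sum satisfies
\[
\|x+y\|^2+\|x-y\|^2\le2^{2-2/p}\bigl(\|x\|^2+\|y\|^2\bigr).
\]
Suppose that $H_k\subseteq Y_k$ are counterexamples with $p\to2$. We may assume that all $H_k$ have dimension $n$. An ultraproduct $Y$ of the $Y_k$ along a free ultrafilter satisfies the parallelogram law, so it is a Hilbert space. Represent an orthonormal basis $h^1,\dots,h^n$ of the ultraproduct of the $H_k$ by unit vectors $h^j_k\in H_k$, and let $f^j_k$ be a norming functional of $h_k^j$. Then $(f^j_k)_k$ norms $h^j$, and hence acts on $Y$ as $\langle\cdot,h^j\rangle$.

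Define $\alpha_k\colon Y_k\to\ell_2^n$ by the functionals $f_k^j$, and $\beta_k\colon\ell_2^n\to H_k$ by the vectors $h^j_k$. Along the ultrafilter, $\|\alpha_k\|\to1$, $\|\beta_k\|\to1$ and $\alpha_k\beta_k\to\mathrm{id}$. So for some $k$ the space $H_k$ is $(1+\varepsilon)$-Euclidean and the projection $\beta_k(\alpha_k\beta_k)^{-1}\alpha_k$ has norm at most $1+\varepsilon$, a contradiction.
\end{proof}

\subsection*{The choice of the parameters}
For $v\ge1$ and integers $a\ge0$ put
\begin{gather*}
\varepsilon_v=\frac1{64v^3},\qquad \delta_v=\frac{2^{-v}}{300},\qquad
\nu(v)=v\,(v+1)^v\,2^{(v+1)^{2v+1}},\\
\gamma_v(a)=2(k_1+\dots+k_{v-1})+4(v+1)a,\qquad
\Psi_v(a)=\gamma_v(a)+(1+4/\delta_v)^a.
\end{gather*}
Let $D_0=0$. For $v\ge2$, let $D_{v-1}$ be the number obtained from $0$ by applying the map $a\mapsto a+\Psi_v(a)$ exactly $4^{v+1}\delta_v^{-2}$ times. Then $D_{v-1}$ depends only on $k_1,\dots,k_{v-1}$. The sequence $(D_v)$ is increasing, and $D_v\ge k_1+\dots+k_v$.

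By Lemma~\ref{local} we can choose the numbers $k_v$ recursively, so large that:
\begin{enumerate}
\item[(G1)] in every iterated sum with exponents in $[2,p_v]$, every subspace of dimension at most $\max(2D_{v-1},v+1)$ is $(1+\varepsilon_v)$-Euclidean and $(1+\varepsilon_v)$-complemented;
\item[(G2)] $k_v\ge\nu(v)$.
\end{enumerate}
This choice is fixed for the rest of the paper.

\subsection*{Squared norms}
Fix $J$ and $1\le m\le J$, and let $b\ge0$ be a function on the nodes of level $m$ of $\cT_J$. Extend it upwards by assigning to each higher node $v$ the $\ell_{p_v/2}$-norm of the values at its children. We denote the value at the root by $\Lambda_m(b)$, or by $\Lambda^J_m(b)$ if the tree has to be named. Thus
\begin{equation}\label{eq:lambda}
\|x\|^2=\Lambda_m\bigl((\|P_wx\|^2)_w\bigr)\qquad(x\in E_J).
\end{equation}
For a function $b\ge0$ on the leaves of $\cT_J$ we put
\[
L_m(b)=\Lambda_m\Bigl(\Bigl(\sum_{i\text{ below }w}b_i\Bigr)_w\Bigr).
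\]
Both $\Lambda_m$ and $L_m$ are restrictions of lattice norms to the positive cone. Moreover, $L_1\le\dots\le L_J$ and $L_J(b)=\sum_ib_i$.

\begin{lemma}\label{basic}
The following hold for every $J$.
\begin{enumerate}
\item $E_J$ is $\lambda$-Euclidean if and only if $\lambda\ge2^{J/2}$.
\item Let $v$ be an inner node of $\cT_J$. Every subspace of $\bigoplus_{J'>J}E_{J'}$ of dimension at most $D_v$ is $2$-Euclidean. Every subspace of $X$ of dimension at most $D_v$ is $2^v$-Euclidean.
\item If $n\le\nu(J)$ and $b^1,\dots,b^n\ge0$, then $\sum_s\Lambda_m(b^s)\le2\Lambda_m(\sum_sb^s)$. The same is true for $L_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
\noindent\textbf{About (1).} The coordinate $\ell_2$-norm shows that $E_J$ is $2^{J/2}$-Euclidean. For a leaf $i$, let $a_i$ be the product of the numbers $k_v^{-1/2}$ over the inner nodes above $i$. Then $\sum a_i^2=1$, whereas $\|\sum\pm a_ie_i\|^2=2^{-J}$ for all signs. If $E_J$ is $\lambda$-Euclidean, averaging over the signs gives $1\le\lambda^22^{-J}$.

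\noindent\textbf{About (2).} The exponents in $\bigoplus_{J'>J}E_{J'}$ are at most $p_{v+1}$, so (G1) gives the first claim. For the second, project the subspace to this sum and to $\bigoplus_{J'\le J}E_{J'}$, and use (1) and $J\le v$.

\noindent\textbf{About (3).} Let $p=p_{r_J}$. The exponents in $\Lambda_m$ lie in $[1,p/2]$. Hence H\"older's inequality and \eqref{eq:mink} give the claim with the constant $n^{1-2/p}$. This is at most $2$, because $n\le k_{r_J}$ by (G2). The claim for $L_m$ follows at once.
\end{proof}

By (1), $X$ is not isomorphic to a Hilbert space. We prove that it is extensible in two steps:
\begin{description}
\item[Step 1] Extend operators that act fibrewise on a blow-up of $\cT_J$.
\item[Step 2] Bring an arbitrary operator into this form, up to a small error.
\end{description}

\section{Extension of operators in blow-ups}\label{sec3}

Throughout this section $J$ is fixed, and $I$ is the set of leaves of $\cT_J$.

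\begin{definition}
Let $G_i^m$, for $i\in I$ and $1\le m\le J$, be finite-dimensional Hilbert spaces, possibly zero. The associated \emph{blow-up} of $\cT_J$ is the space $G=\bigoplus_{i,m}G_i^m$, normed by
\[
\|g\|_G^2=\sum_{m=1}^JL_m\bigl((|g_i^m|^2)_{i\in I}\bigr).
\]
Its \emph{fibres} are the spaces $G_i=\bigoplus_mG_i^m$.
\end{definition}

Step 1 is the following result. What matters is that the constant does not depend on $J$.

\begin{proposition}\label{blowup}
Let $G$ be a blow-up of $\cT_J$, and let $F_i\subseteq G_i$ be subspaces. Every operator $S\colon\bigoplus_iF_i\to G$ with $SF_i\subseteq G_i$ for all $i$ extends to an operator $T$ on $G$ with $\|T\|\le9\|S\|$.
\end{proposition}

The proof rests on two lemmas, one about a single fibre and one about the tree.

\subsection*{A single fibre}
Let $A$ be a positive definite operator on a finite-dimensional Hilbert space $H$. For $t>0$ and $g\in H$ put
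\[
K(t,g)=\min_{g=g_0+g_1}\bigl(\langle Ag_0,g_0\rangle+t|g_1|^2\bigr)
=\bigl\langle(A^{-1}+t^{-1})^{-1}g,g\bigr\rangle .
\]

\begin{lemma}\label{couple}
Let $F\subseteq H$ be a subspace, let $S\colon F\to H$ be linear, and let $c<1$. Suppose that $K(t,Sx)\le cK(t,x)$ for all $x\in F$ and $t>0$. Then $S$ has a linear extension $T\colon H\to H$ with $K(t,Tg)\le K(t,g)$ for all $g\in H$ and $t>0$.
\end{lemma}

\begin{remark}
For $\dim F=1$ this is due to Ameur \cite{Ame03}, and with a worse constant to Sedaev \cite{Sed73}. Our proof is a matrix version of Ameur's argument. It uses Pontryagin's theorem \cite{Pon44} in finite dimension (see also \cite{GohLanRod05}): \emph{if a non-degenerate Hermitian form on a finite-dimensional complex space has $\kappa$ positive squares, then every operator that is self-adjoint for the form has an invariant subspace of dimension $\kappa$ on which the form is non-negative.}
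\end{remark}

\begin{proof}[Proof of Lemma~\ref{couple}]
By the first formula for $K$, it suffices to find an extension $T$ with
\begin{equation}\label{eq:two}
|Tg|\le|g|\quad\text{and}\quad\langle ATg,Tg\rangle\le\langle Ag,g\rangle\qquad(g\in H).
\end{equation}
We may complexify. Indeed, the hypothesis is an inequality between quadratic forms, so it persists, and if $T$ is a complex solution then $(T+\overline T)/2$ is a real one.

Let $n=\dim H$. On $H\oplus H$ consider the form
\[
[(g,h),(g',h')]=\langle g,g'\rangle-\langle h,h'\rangle
\]
and the operator $\bB=A^{-1}\oplus A^{-1}$, which is self-adjoint for it. Let $\Gamma$ be the graph of $S$. For $z=(x,Sx)$ and $s>0$, the hypothesis gives
\[
[(\bB+s)^{-1}z,z]\ge(1-c)\langle(A^{-1}+s)^{-1}x,x\rangle .
\]
Let $s\to0$, and also multiply by $s$ and let $s\to\infty$. We obtain
\begin{equation}\label{eq:pos}
[z,z]>0\quad\text{and}\quad[(\bB+s)^{-1}z,z]>0\qquad(0\ne z\in\Gamma,\ s\ge0).
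\end{equation}
Hence $H\oplus H=\Gamma\oplus\Gamma^\perp$, where orthogonality refers to $[\cdot,\cdot]$. On $\Gamma^\perp$ the form is non-degenerate and has $n-\dim F$ positive squares. For $e\in\Gamma^\perp$, let $Ce$ be the component of $\bB e$ in $\Gamma^\perp$. Then $C$ is self-adjoint for the form.

The operator $C$ has no eigenvalue in $(-\infty,0]$. Indeed, suppose that $Ce=-se$ with $e\neq0$ and $s\ge0$. Then $z=(\bB+s)e$ is a non-zero element of $\Gamma$, and $[(\bB+s)^{-1}z,z]=[e,z]=0$, contrary to \eqref{eq:pos}. So $C$ has a principal square root $R$. Since the principal branch commutes with complex conjugation, $R$ is a real polynomial in $C$, and hence is self-adjoint for the form.

Pontryagin's theorem provides a $C$-invariant non-negative subspace $N\subseteq\Gamma^\perp$ of dimension $n-\dim F$. It is also $R$-invariant, so
\[
[\bB e,e]=[Ce,e]=[Re,Re]\ge0\qquad(e\in N).
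\]
The space $\Gamma\oplus N$ is non-negative and has dimension $n$. Thus it is the graph of an extension $T\colon H\to H$ of $S$ that satisfies the first inequality in \eqref{eq:two}. Since $CN=N$, we have $\Gamma+N=\Gamma+\bB N$. For $z\in\Gamma$ and $e\in N$,
\[
[\bB^{-1}(z+\bB e),z+\bB e]=[\bB^{-1}z,z]+[\bB e,e]\ge0 .
\]
This is the second inequality in \eqref{eq:two}.
\end{proof}

\subsection*{Regular sets of leaves}
A \emph{profile} is a sequence $\theta=(\theta_1,\dots,\theta_J)$ with entries in $\{2^{-s/J}\mid s=0,\dots,J\}$. Its \emph{weights} are the numbers $\omega_m=\prod_{j>m}\theta_j$, so that $0<\omega_1\le\dots\le\omega_J=1$. We abbreviate
\[
\mu_{m\ell}=\min(1,\omega_m/\omega_\ell).
\]

\begin{definition}
Let $\emptyset\ne I'\subseteq I$. For an inner node $v$, let $h_v$ be the number of children of $v$ that lie above some element of $I'$. We call $I'$ \emph{regular with profile $\theta$} if
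\[
\theta_j\le h_v^{2/p_v-1}\le2^{1/J}\theta_j
\]
whenever $v$ has level $j$ and $h_v\ge1$.
\end{definition}

\begin{lemma}\label{regular}
\leavevmode
\begin{enumerate}
\item Every subset of $I$ is a disjoint union of at most $(J+1)^J$ regular sets.
\item If $I'$ is regular and $b\ge0$ is supported in $I'$, then $L_m(b)\ge\mu_{m\ell}L_\ell(b)$ for all $m$ and $\ell$.
\item If $I'$ is regular and $1\le\ell\le J$, then there is a probability vector $a$, supported on the elements of $I'$ below a single node of level $\ell$, with $L_m(a)\le2\mu_{m\ell}$ for all $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
\noindent\textbf{About (1).} If $1\le h_v\le k_v$, then $h_v^{2/p_v-1}\in[1/2,1]$. For $j=1,\dots,J$ in turn, split each class obtained so far as follows. Compute $h_v^{2/p_v-1}$ for this class at the nodes of level $j$ above it, and round down to the grid. Then sort the leaves by the value at their ancestor of level $j$. This gives at most $J+1$ parts. The elements of the class below a node of level $j$ stay together, so the conditions at lower levels are preserved.

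\noindent\textbf{About (2).} For $m\ge\ell$ this says $L_m\ge L_\ell$. A vector with at most $h_v$ non-zero entries has $\ell_{p_v/2}$-norm at least $h_v^{2/p_v-1}$ times its $\ell_1$-norm. Hence $L_{j-1}(b)\ge\theta_jL_j(b)$ for $j\ge2$, which gives the case $m<\ell$.

\noindent\textbf{About (3).} Place mass $1$ at a node $w$ of level $\ell$ with $h_w\ge1$. Let every node $v$ that receives mass divide it equally among its $h_v$ children that lie above elements of $I'$, and let $a$ be the resulting distribution on the leaves. For $m\ge\ell$ we have $L_m(a)=1$. Let $m<\ell$. By induction on $j\in[m,\ell]$, the value of a node of level $j$ in the computation of $L_m(a)$ is at most its mass times $2^{(j-m)/J}\theta_{m+1}\cdots\theta_j$. Taking $j=\ell$ proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{blowup}]
Assume that $\|S\|\le1$. For a profile $\theta$, for $t>0$ and for $g\in G_i$ put
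\[
M_\theta(t,g)=\sum_m\min(\omega_m,t)\,|g^m|^2 .
\]
A \emph{witness} at the leaf $i$ is a triple $(\theta,\ell,x)$, with $\theta$ a profile, $1\le\ell\le J$ and $x\in F_i$, such that
\[
\sum_m\mu_{m\ell}|x^m|^2=1\qquad\text{and}\qquad\sum_m\mu_{m\ell}|(Sx)^m|^2>4 .
\]
Its \emph{type} is $(\theta,\ell,s)$, where $s_m=\lceil J\mu_{m\ell}|x^m|^2\rceil\in\{0,\dots,J\}$. Note that $\sum_ms_m\le2J$, and that there are at most $(J+1)^{2J+1}$ types.

Colour each leaf by the set of types of its witnesses, and split each colour class by Lemma~\ref{regular}(1). This partitions $I$ into at most $\nu(J)/J$ monochromatic regular sets, which we call \emph{cells}. For each cell we fix a profile with which it is regular.

\smallskip
\noindent\textbf{Claim 1.} \emph{If $i$ lies in a cell with profile $\theta$, then $M_\theta(t,Sx)\le4M_\theta(t,x)$ for all $x\in F_i$ and $t>0$.}

As functions of $t$, both sides vanish at $0$, are piecewise affine with breakpoints among the weights, and are eventually constant. So if the claim fails, it fails at some $t=\omega_\ell$, and $i$ has a witness of some type $(\theta,\ell,s)$. Then every leaf $j$ of the cell has a witness $(\theta,\ell,x_j)$ of this type.

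Take $a$ from Lemma~\ref{regular}(3), and let $g=\sum_j\sqrt{a_j}\,x_j$. Then
\[
\|g\|_G^2\le\sum_m\frac{s_m}{J\mu_{m\ell}}L_m(a)\le4 .
\]
On functions supported below a single node of level $\ell$, the norm $L_\ell$ is the sum of the entries. Therefore Lemma~\ref{regular}(2) gives
\[
\|Sg\|_G^2\ge\sum_m\mu_{m\ell}\sum_ja_j|(Sx_j)^m|^2>4 ,
\]
which contradicts $\|S\|\le1$.

\smallskip
\noindent\textbf{Claim 2.} \emph{For $i$ and $\theta$ as in Claim 1, the restriction of $S$ to $F_i$ extends to an operator $T_i$ on $G_i$ with $M_\theta(t,T_ig)\le18M_\theta(t,g)$ for all $g$ and $t$.}

Regard $G_i$ as the orthogonal sum of the $G_i^m$, and let $A$ act on $G_i^m$ as multiplication by $\omega_m$. Then $K\le M_\theta\le2K$. Claim 1 gives $K(t,Sx)\le8K(t,x)$ on $F_i$. Lemma~\ref{couple}, applied to $S/3$, yields an extension with $K(t,T_ig)\le9K(t,g)$, and the claim follows.

\smallskip
\noindent\textbf{Claim 3.} \emph{The operator $T=\bigoplus_iT_i$ satisfies $\|Tg\|_G^2\le72\|g\|_G^2$.}

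Fix $g\in G$ and let $y=Tg$. By the Hahn--Banach theorem there is, for each $\ell$, a function $u^\ell\ge0$ on $I$ such that $\sum_iu_i^\ell b_i\le L_\ell(b)$ for all $b\ge0$, with equality for $b=(|y_i^\ell|^2)_i$. Let $\omega^i_m$ be the weights of the cell of $i$, and put
\[
\varphi_i(s)=\max_\ell\,u_i^\ell\min(1,s/\omega^i_\ell)\qquad(s\ge0).
\]
As is usual in interpolation theory, we pass to the least concave majorant $\psi_i$ of $\varphi_i$. For each $s_0>0$ the affine function $s\mapsto\varphi_i(s_0)(1+s/s_0)$ majorizes $\varphi_i$, so $\psi_i\le2\varphi_i$. The function $\psi_i$ is concave and piecewise affine, vanishes at $0$, and is eventually constant. Hence it is a non-negative combination of functions $s\mapsto\min(s,t)$. So Claim 2 gives
\begin{align*}
\|y\|_G^2=\sum_{i,m}u_i^m|y_i^m|^2
&\le\sum_{i,m}\psi_i(\omega_m^i)|y_i^m|^2\\
&\le18\sum_{i,m}\psi_i(\omega^i_m)|g_i^m|^2
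\le36\sum_m\sum_i\varphi_i(\omega^i_m)|g_i^m|^2 .
\end{align*}

Fix $m$, and put $b_i=|g_i^m|^2$. Split every cell according to the least $\ell$ at which the maximum defining $\varphi_i(\omega_m^i)$ is attained. For a resulting part $I'$ with index $\ell$, Lemma~\ref{regular}(2) gives
\[
\sum_{i\in I'}\varphi_i(\omega_m^i)b_i=\mu_{m\ell}\sum_{i\in I'}u_i^\ell b_i
\le\mu_{m\ell}L_\ell(b1_{I'})\le L_m(b1_{I'}).
\]
There are at most $\nu(J)$ parts in all. By Lemma~\ref{basic}(3), their contributions add up to at most $2L_m(b)$. Summation over $m$ proves the claim, and with it the proposition.
\end{proof}

\section{Retractions onto blow-ups}\label{sec4}

We come to Step 2. The error will be measured on average with respect to a given distribution of vectors, because this allows us to discard subspaces of relatively small dimension.

\begin{proposition}\label{average}
Let $F\subseteq X$ be finite-dimensional, let $S\colon F\to X$ have norm at most $1$, and let $\xi$ be a random vector in the unit ball of $F$. Then there is an operator $T$ on $X$ with $\|T\|\le144$ and $\bE\|T\xi-S\xi\|\le1/4$.
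\end{proposition}

Again two lemmas are needed. The first splits $\xi$ into one piece for each inner node. Each piece is spread over so many dimensions that linear conditions coming from the earlier pieces hardly affect it.

\begin{lemma}\label{flag}
For $F$ and $\xi$ as above there are subspaces $\{0\}=V_0\subseteq V_1\subseteq\dots\subseteq V_n=F$, with $\dim V_v\le D_v$, that have the following property. If, for each $v\ge1$, the subspace $W_v\subseteq V_v$ has codimension at most $\gamma_v(\dim V_{v-1})$, then
\[
\bE\dist(\xi,W_1+\dots+W_n)\le1/600 .
\]
\end{lemma}

\begin{proof}
Write $\|\eta\|_{L_2}=(\bE\|\eta\|^2)^{1/2}$. Choose $n\ge1$ with $D_n\ge\dim F$, and put $V_n=F$ and $\xi_n=\xi$. By downward induction we construct $V_v$ and a random vector $\xi_v$ in $V_v$ such that
\begin{equation}\label{eq:size}
\|\xi_v\|_{L_2}\le\prod_{u>v}(1+\delta_u)^2\le2 .
\end{equation}

Let $v\ge2$, and suppose that $V_v$ and $\xi_v$ are given. By Lemma~\ref{basic}(2) there is an inner product norm on $V_v$ with $\|\cdot\|\le|\cdot|\le2^v\|\cdot\|$. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $\bE(\xi_v\otimes\xi_v)$, followed by zeros. Their sum is $\bE|\xi_v|^2\le4^{v+1}$. By the definition of $D_{v-1}$ and the pigeonhole principle, there is $a\le D_{v-1}$ with
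\[
\lambda_{a+1}+\dots+\lambda_{a+\Psi_v(a)}\le\delta_v^2 .
\]
Let $V_{v-1}$ be spanned by the first $a$ vectors of a corresponding orthonormal eigenbasis, with $V_{v-1}=V_v$ if $a\ge\dim V_v$. Let $\xi_{v-1}$ be the orthogonal projection of $\xi_v$ to $V_{v-1}$, and put $\eta_v=\xi_v-\xi_{v-1}$.

If $R$ is an orthogonal projection of rank at most $\Psi_v(a)$, then $\bE|R\eta_v|^2$ is at most the sum of the $\Psi_v(a)$ largest eigenvalues of $\bE(\eta_v\otimes\eta_v)$. Consequently,
\begin{equation}\label{eq:diffuse}
\bE\dist(\eta_v,W)^2\le\delta_v^2\quad\text{for all }W\subseteq V_v\text{ of codimension at most }\Psi_v(a).
\end{equation}

To verify \eqref{eq:size} we use Mazur's argument for basic sequences. The unit sphere of $V_{v-1}$ has a $\delta_v/2$-net with at most $(1+4/\delta_v)^a$ points. Choose a norming functional for each of them, and let $W\subseteq V_v$ be the common kernel. Then $\|y\|\le(1+\delta_v)\|y+z\|$ for $y\in V_{v-1}$ and $z\in W$. Hence
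\[
\|\xi_{v-1}\|\le(1+\delta_v)\bigl(\|\xi_v\|+\dist(\eta_v,W)\bigr).
\]
By \eqref{eq:diffuse} we get $\|\xi_{v-1}\|_{L_2}\le(1+\delta_v)(\|\xi_v\|_{L_2}+\delta_v)$. This completes the induction.

Now let the $W_v$ be as in the statement. Since $\gamma_1(0)=0$, we have $\xi_1\in V_1=W_1$. As $\xi=\xi_1+\eta_2+\dots+\eta_n$, inequality \eqref{eq:diffuse} bounds the expected distance by $\sum_{v\ge2}\delta_v=1/600$.
\end{proof}

The second lemma decomposes $X$ into Hilbert spaces in a way that is adapted to a given flag. There is one summand for every inner node $w\ge1$, and one more with index $0$.

\begin{lemma}\label{renorm}
Let $\{0\}=U_0\subseteq U_1\subseteq\cdots$ be subspaces of $X$ with $\dim U_v\le2D_v$. Then there are projections $d_w$ on $X$, for $w\ge0$, and Hilbert norms $|\cdot|$ on the spaces $Z_w=d_wX$, such that:
\begin{enumerate}
\item $d_wd_{w'}=0$ for $w\ne w'$, and $x=\sum_wd_wx$ for all $x$, the sum being taken tree by tree;
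\item if $w\ge1$, and if $P_wx=0$ or $x\in U_{w-1}$, then $d_wx=0$;
\item the norm given by
\[
\|x\|_*^2=|d_0x|^2+\sum_{J\ge1}\sum_{m=1}^J\Lambda^J_m\bigl((|d_wx|^2)_{w\text{ of level }m\text{ in }\cT_J}\bigr)
\]
satisfies $\frac12\|x\|^2\le\|x\|_*^2\le8\|x\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a leaf $i$ put $H_i=X_i$ and $\pi_i=P_i$. For an inner node $w$ put $H_w=P_wU_{w-1}$. By (G1), $H_w$ is $(1+\varepsilon_w)$-Euclidean, and there is a projection $\rho_w$ of $X_w$ onto $H_w$ of norm at most $1+\varepsilon_w$.

In what follows, $c$ runs through the children of $w$. Inner children come after $w$, so $H_w\subseteq\bigoplus_cH_c$. Define, by induction on the level,
\[
\pi_w=\rho_w\sum_c\pi_c,\qquad d_w=\sum_c\pi_c-\pi_w,\qquad\text{and put}\qquad d_0=\sum_J\pi_{r_J}.
\]
Then $\pi_w=\pi_wP_w$ is a projection onto $H_w$. For $w\in\cT_J$ its norm is at most $(1+\varepsilon_J)^J\le2$. In particular, $d_0$ is bounded.

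\noindent\textbf{About (1).} Fix $J$. For $0\le m\le J$, let $Q_m$ be the sum of the $\pi_w$ over the nodes of level $m$ of $\cT_J$, and let $Q_{J+1}=0$. These are projections on $E_J$ of norm at most $(1+\varepsilon_J)^J$, and $Q_0$ is the identity. Their ranges decrease, and $Q_mQ_{m-1}=Q_m$ by construction. Hence $Q_mQ_{m'}=Q_{\max(m,m')}$.

It follows that the differences $\Delta_m=Q_{m-1}-Q_m$, for $1\le m\le J+1$, are mutually annihilating projections whose sum is the identity of $E_J$. For $w$ of level $m$ we have $d_w=P_w\Delta_m=\Delta_mP_w$, and $d_0$ acts on $E_J$ as $\Delta_{J+1}$. This gives (1).

\noindent\textbf{About (2).} In both cases $P_wx\in H_w$. Thus $\sum_c\pi_cx=P_wx=\pi_wx$.

\noindent\textbf{About (3).} We have $Z_w\subseteq(\bigoplus_cH_c)_{\ell_{p_w}}$ for $w\ge1$, and $Z_0=(\bigoplus_JH_{r_J})_{\ell_2}$. All summands are $\sqrt2$-Euclidean. So each $Z_w$ has a Hilbert norm with $\|\cdot\|\le|\cdot|\le2\|\cdot\|$, and we fix one. In view of \eqref{eq:lambda}, it remains to prove that
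\begin{equation}\label{eq:layers}
\frac12\sum_{m=1}^{J+1}\|\Delta_mx\|^2\le\|x\|^2\le2\sum_{m=1}^{J+1}\|\Delta_mx\|^2\qquad(x\in E_J).
\end{equation}

The span of the vectors $y_m=\Delta_mx$ is invariant under all $Q_m$. By (G1) for the node $r_J$, it has an inner product norm with $\|\cdot\|\le|\cdot|'\le(1+\varepsilon_J)\|\cdot\|$. In this norm each $Q_m$ is bounded by $\kappa=(1+\varepsilon_J)^{J+1}$. For $m<m'$, the vector $y_m$ lies in the kernel of $Q_m$ and $y_{m'}$ lies in its range. If both are non-zero, the sine of their angle is therefore at least $1/\kappa$. So the absolute value of the cosine is at most
\[
\sqrt{1-\kappa^{-2}}\le\sqrt{2(J+1)\varepsilon_J}\le\frac1{4J}.
\]
Hence $(|x|')^2$ lies between $\frac34\sum_m(|y_m|')^2$ and $\frac54\sum_m(|y_m|')^2$. Since $\varepsilon_J\le1/64$, this implies \eqref{eq:layers}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{average}]
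Take $V_0,\dots,V_n$ from Lemma~\ref{flag}, and put $V_v=F$ for $v>n$. Apply Lemma~\ref{renorm} to $U_v=V_v+SV_v$. Passing between $\|\cdot\|$ and $\|\cdot\|_*$ changes operator norms by a factor of at most $4$.

For $1\le v\le n$, let $\cA(v)$ consist of $0$ and the nodes above $v$. This set has at most $v+1$ elements. Let $W_v$ be the space of all $x\in V_v$ such that both $y=x$ and $y=Sx$ satisfy:
\begin{enumerate}
\item[(a)] $P_wy=0$ for every inner node $w<v$ with $w\notin\cA(v)$;
\item[(b)] $d_wy$ is orthogonal to $d_wU_{v-1}$ in $Z_w$, for every $w\in\cA(v)$.
\end{enumerate}
The leaves involved in (a) have parents that precede $v$. So (a) imposes at most $2(k_1+\dots+k_{v-1})$ linear conditions on $x$, while (b) imposes at most $4(v+1)\dim V_{v-1}$. By Lemma~\ref{flag}, the space $F'=W_1+\dots+W_n$ satisfies
\begin{equation}\label{eq:close}
\bE\dist(\xi,F')\le1/600 .
\end{equation}

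If $w\notin\cA(v)$, then $d_w$ vanishes on $W_v+SW_v$. This follows from Lemma~\ref{renorm}(2), using (a) when $w<v$ and the inclusion $U_v\subseteq U_{w-1}$ when $w>v$. Together with (b), it shows that for every fixed $w\ge0$ the spaces $d_w(W_v+SW_v)$ are pairwise orthogonal.

Assign to each $v\le n$ one leaf below $v$. For a leaf $i$, let $F_i$ be the sum of those $W_v$ for which $v$ is assigned the leaf $i$, and let $Y_i=F_i+SF_i$. Then $F'=\sum_iF_i$, only finitely many $Y_i$ are non-zero, and:
\begin{itemize}
\item $d_wY_i=0$ unless $w=0$ or $w$ is above $i$;
\item $d_wY_i\perp d_wY_{i'}$ for all $w$ and all $i\ne i'$.
\end{itemize}
For a leaf $i$ of $\cT_J$, let $w(i,m)$ be the node of level $m$ above it, and put
\[
G_i^m=d_{w(i,m)}Y_i\quad(1\le m<J),\qquad G_i^J=d_{r_J}Y_i\oplus_2d_0Y_i .
\]
By the two properties just listed and Lemma~\ref{renorm}(1), the sum $G$ of all these subspaces of $X$ is direct, and $Y_i\subseteq G_i=\bigoplus_mG_i^m$. Moreover, $(G,\|\cdot\|_*)$ is isometrically the $\ell_2$-sum, over $J$, of the blow-ups of $\cT_J$ with these fibres. Here the term $|d_0x|^2$ is absorbed into the terms with $m=J$, because $L_J$ is the $\ell_1$-norm.

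Let $R_w$ be the orthogonal projection of $Z_w$ onto $\sum_id_wY_i$. Then $R=\sum_wR_wd_w$ is a projection of $X$ onto $G$, and it is contractive for $\|\cdot\|_*$.

The operator $S$ maps $F_i$ into $G_i$, and it has norm at most $4$ for $\|\cdot\|_*$. Applying Proposition~\ref{blowup} in each tree, we extend its restriction to $F'$ to an operator $T_0$ on $G$ of norm at most $36$ for $\|\cdot\|_*$. Then $T=T_0R$ agrees with $S$ on $F'$, and $\|T\|\le144$. Thus $\|Tx-Sx\|\le145\dist(x,F')$ for all $x\in F$, and \eqref{eq:close} finishes the proof.
\end{proof}

Lemma~\ref{basic}(1) and Proposition~\ref{average} together lead to our main result.

\begin{theorem}\label{main}
The space $X$ is separable and reflexive, has a $1$-unconditional basis, and is not isomorphic to a Hilbert space. Every operator $S$ from a subspace of $X$ into $X$ extends to an operator on $X$ of norm at most $288\|S\|$.
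\end{theorem}

\begin{proof}
Only the last assertion is left. Suppose first that the domain $F$ is finite-dimensional and that $\|S\|=1$. Let $\mathcal N$ be a finite $1/3$-net in the unit sphere of $F$. Consider the set of all $y\in\bR^{\mathcal N}$ for which there is an operator $T$ on $X$ with $\|T\|\le144$ and $y_x\ge\|Tx-Sx\|$ for all $x\in\mathcal N$. This set is convex. If it were disjoint from $(-\infty,1/3)^{\mathcal N}$, separation would give a random vector $\xi$ in $\mathcal N$ with $\bE\|T\xi-S\xi\|\ge1/3$ whenever $\|T\|\le144$. That is excluded by Proposition~\ref{average}.

So some $T$ with $\|T\|\le144$ satisfies $\|Tx-Sx\|<1/3$ on $\mathcal N$, whence $\|S-T|_F\|\le1/2$. Repeat the argument with $S-T|_F$ in place of $S$, and continue in this way. The sum of the resulting operators is an extension of $S$ of norm at most $288$.

For an arbitrary domain $Y$, choose such an extension $T_F$ of $S|_F$ for each finite-dimensional $F\subseteq Y$. Since $X$ is reflexive, the net $(T_F)$ has a cluster point in the weak operator topology. This cluster point extends $S$ and has norm at most $288\|S\|$.
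\end{proof}

\begin{remark}
An infinite-dimensional $\mathcal L_\infty$-space is never reflexive. So Theorem~\ref{main} answers the first two questions of the introduction.
\end{remark}

\section{Discussion}\label{sec5}

For oriented graphs, blow-ups produce continuum many homomorphism homogeneous structures that are not homogeneous \cite{PavPecPec24}. We now show that separable extensible spaces, too, can fail to be homogeneous and are very numerous.

\subsection*{About automorphic spaces}
The third question is answered by a shift argument.

\begin{proposition}\label{notauto}
The space $X$ is not automorphic.
\end{proposition}

\begin{proof}
List the nodes of level $1$ of all trees in increasing order, and let $B_n$ be the set of children of the $n$-th one. Then $|B_n|\ge n+2$. For a finitely supported sequence $b\ge0$ indexed by these nodes, let $\Lambda(b)=\sum_J\Lambda_1^J(b|_{\cT_J})$. If $x$ is finitely supported and $b_n=\sum_{i\in B_n}x_i^2$, then $\frac12\Lambda(b)\le\|x\|^2\le\Lambda(b)$.

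We claim that the right shift $\sigma$ changes $\Lambda$ by a factor of at most $2$. Put the last node of level $1$ of each tree into class $1$. Put any other node of level $1$ into class $m$, where $m\ge2$ is the level of the lowest node above both it and its successor. Let $b^m$ be the part of $b$ on class $m$.

For $m\ge2$, every node of level $m-1$ lies above at most one member of class $m$, and above at most one member of the shifted class. The shift moves each value from one child of a node of level $m$ to the next child. Hence $\Lambda(\sigma b^m)=\Lambda(b^m)$. This also holds for $m=1$, where both sides are the sum of the entries. The tree $\cT_J$ meets at most $J$ classes and at most $J$ shifted classes. By Lemma~\ref{basic}(3), both $\Lambda(b)$ and $\Lambda(\sigma b)$ lie between $\frac12\sum_m\Lambda(b^m)$ and $\sum_m\Lambda(b^m)$. This proves the claim.

Now delete at most one leaf from each $B_n$, and let $Y$ be the closed span of the remaining basis vectors. Since $|B_{n+1}|\ge n+1$, the order preserving bijection from all leaves onto the remaining ones maps $B_n$ into $B_n\cup B_{n+1}$. For a vector $x$, write $b=\alpha+\beta$, where $\alpha$ comes from the leaves that stay in their block and $\beta$ from those that move on. The sequence belonging to the image of $x$ is $\alpha+\sigma\beta$. By the claim, the bijection induces an isomorphism of $X$ onto $Y$.

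Let $Y_1$ be obtained by deleting one leaf from each tree, and $Y_2$ by deleting one leaf from each $B_n$. These subspaces are isomorphic and have infinite codimension. The quotient $X/Y_1$ is $\ell_2$. The quotient $X/Y_2$ is built like $X$, from the trees with their lowest level removed. By the proof of Lemma~\ref{basic}(1), it is not isomorphic to a Hilbert space. Hence no automorphism of $X$ maps $Y_1$ onto $Y_2$.
\end{proof}

\subsection*{About the number of extensible spaces}
Keeping only some of the trees gives further examples.

\begin{proposition}
There are continuum many separable reflexive extensible spaces, none of which embeds isomorphically into another.
\end{proposition}

\begin{proof}
For an infinite set $\cJ$ of perfect squares, let $X_\cJ=(\bigoplus_{J\in\cJ}E_J)_{\ell_2}$. This space is $1$-complemented in $X$, so it is extensible.

Let $J=n^2\in\cJ\setminus\cJ'$ with $n\ge3$, and let $v$ be the last inner node of $\cT_J$. Then $\dim E_J\le D_v$. By Lemma~\ref{basic}(1) and (2), every subspace of $X_{\cJ'}$ of this dimension is $2^{(n-1)^2/2}$-Euclidean. On the other hand, $E_J$ is not $\lambda$-Euclidean for any $\lambda<2^{n^2/2}$. So $X_\cJ$ does not embed into $X_{\cJ'}$ if $\cJ\setminus\cJ'$ is infinite. It remains to let $\cJ$ run through an almost disjoint family of size continuum.
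\end{proof}

\section{Concluding remarks}\label{sec6}

The class of separable extensible spaces turns out to be much larger than its two classical members suggest. The conjecture of Lindenstrauss and Rosenthal is not settled by this, since $X$ is not automorphic. Theorem~\ref{main} does show that the conjecture cannot be deduced from extensibility alone.

We have made no attempt to optimize the constant $288$, and we do not know whether non-Hilbertian reflexive examples exist with constants arbitrarily close to $1$. It would also be interesting to decide whether the $2$-convexified Tsirelson space is extensible. Its norm is not governed by one fixed forest, so both Step 1 and Step 2 would have to be adapted.

\begin{thebibliography}{99}

\bibitem{Ame03} Y.~Ameur, \emph{The Calder\'on problem for Hilbert couples}, Ark. Mat. \textbf{41} (2003), 203--231.

\bibitem{CamNes06} P.~J. Cameron and J.~Ne\v{s}et\v{r}il, \emph{Homomorphism-homogeneous relational structures}, Combin. Probab. Comput. \textbf{15} (2006), 91--103.

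\bibitem{CasFerMor14} J.~M.~F. Castillo, V.~Ferenczi and Y.~Moreno, \emph{On uniformly finitely extensible Banach spaces}, J. Math. Anal. Appl. \textbf{410} (2014), 670--686.

\bibitem{CasPli10} J.~M.~F. Castillo and A.~Plichko, \emph{Banach spaces in various positions}, J. Funct. Anal. \textbf{259} (2010), 2098--2138.

\bibitem{GohLanRod05} I.~Gohberg, P.~Lancaster and L.~Rodman, \emph{Indefinite linear algebra and applications}, Birkh\"auser, Basel, 2005.

\bibitem{Joh80} W.~B. Johnson, \emph{Banach spaces all of whose subspaces have the approximation property}, Special topics of applied mathematics (Bonn, 1979), North-Holland, Amsterdam, 1980, 15--26.

\bibitem{JohZip89} W.~B. Johnson and M.~Zippin, \emph{Extension of operators from subspaces of $c_0(\Gamma)$ into $C(K)$ spaces}, Proc. Amer. Math. Soc. \textbf{107} (1989), 751--754.

\bibitem{Kwa72} S.~Kwapie\'n, \emph{Isomorphic characterizations of inner product spaces by orthogonal series with vector valued coefficients}, Studia Math. \textbf{44} (1972), 583--595.

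\bibitem{LinRos69} J.~Lindenstrauss and H.~P. Rosenthal, \emph{Automorphisms in $c_0$, $l_1$ and $m$}, Israel J. Math. \textbf{7} (1969), 227--239.

\bibitem{Mau74} B.~Maurey, \emph{Un th\'eor\`eme de prolongement}, C. R. Acad. Sci. Paris S\'er. A \textbf{279} (1974), 329--332.

\bibitem{MorPli09} Y.~Moreno and A.~Plichko, \emph{On automorphic Banach spaces}, Israel J. Math. \textbf{169} (2009), 29--45.

\bibitem{PavPecPec24} B.~Pavlica, Ch.~Pech and M.~Pech, \emph{The classification of homomorphism homogeneous oriented graphs}, arXiv:2403.04393.

\bibitem{Pon44} L.~S. Pontryagin, \emph{Hermitian operators in spaces with indefinite metric}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{8} (1944), 243--280.

\bibitem{Sed73} A.~A. Sedaev, \emph{Description of interpolation spaces for the pair $(L^p_{a_0},L^p_{a_1})$ and some related problems}, Dokl. Akad. Nauk SSSR \textbf{209} (1973), 798--800.

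\end{thebibliography}

\end{document}
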